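\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, url}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\ec}{\prec_\exists}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoUn}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Defectless points in algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber and Kelly showed that isomorphisms of rh, cdh, eh and ldh sheaves can be detected on suitable valuation rings. We show that the defectless ones among these rings already suffice, over any separated noetherian base and in every characteristic. The reason is that every valued field is existentially closed in a defectless one. The proof uses no resolution of singularities. We also examine two other families. Hahn series rings suffice for the cdh topology exactly in characteristic zero. Over a quasi-excellent $\QQ$-scheme, discrete valuations of finite rank detect whether a morphism is a cdh covering, but over no non-empty base do they detect rh coverings.
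\end{abstract}

\maketitle

\section*{Introduction}

A conservative family of fibre functors turns questions about sheaves into questions about rings, so one wants the rings to be as well behaved as possible. Let $S$ be a separated noetherian scheme, $\Sch/S$ the category of separated $S$-schemes of finite type, and $\tau$ one of the topologies rh, cdh, eh, ldh, h of \cite[Def.\ 2.5]{GK15}. Call a valuation ring \emph{$\tau$-local} if it satisfies the condition in Table~\ref{tabl:local}. Such a ring $V$, with a morphism $\Spec(V)\to S$, defines a functor
\[ F\mapsto F(V)=\varinjlim_{\Spec(V)\to X\to S}F(X) \]
on $\Shv_\tau(\Sch/S)$. Building on \cite{GL01}, Gabber and Kelly prove that these are exactly the fibre functors, and that they form a conservative family \cite[Thm.\ 2.3, Thm.\ 2.6]{GK15}.

\begin{table}[h]
\begin{center}
\begin{tabular}{cc}
$\tau$ & condition on the valuation ring \\ \hline
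rh & none \\
cdh & henselian \\
eh & strictly henselian \\
ldh & henselian, and every finite extension of the \\
 & fraction field has degree a power of $l$ \\
h & algebraically closed fraction field \\ \hline
\end{tabular}
\caption{$\tau$-local valuation rings.}\label{tabl:local}
\end{center}
\end{table}

In positive residue characteristic, the main difficulty in working with these rings is the defect.

\begin{defi}
A valued field $K$, or its valuation ring, is \emph{defectless} if $[L:K]=\sum_j e_jf_j$ for every finite extension $L/K$. The sum is over the extensions of the valuation to $L$, and $e_j$, $f_j$ are their ramification indices and residue degrees.
\end{defi}

Our main result is that all points with defect can be discarded.

\begin{theo}\label{theo:main}
Let $S$ be a separated noetherian scheme and $\tau$ one of rh, cdh, eh, ldh, h. A morphism $F\to G$ in $\Shv_\tau(\Sch/S)$ is an isomorphism if and only if $F(V)\to G(V)$ is bijective for every \emph{defectless} $\tau$-local valuation ring $V$ over $S$.
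\end{theo}

This goes beyond \cite{GK15} for rh, cdh and eh whenever $S$ is not a $\QQ$-scheme, and for ldh whenever $l$ is not invertible. In the other cases there is no defect. The theorem follows from a statement of valuation theory.

\begin{theoUn}[\ref{theo:defect}]
Every valued field is existentially closed in a defectless valued field.
\end{theoUn}

Passing to an algebraic closure or to a maximal immediate extension removes the defect, but in general it also creates solutions of equations, and then the corresponding point sees less. Instead we adjoin transcendental elements which turn defect into ramification. For example, let $K$ be the perfect closure of $\FF_p((t))$ and let $\theta^p-\theta=1/t$. The partial sums of $\sum_{i\geq1}t^{-1/p^i}$ define an element $a$ of an ultrapower of $K$. The extension $K(\theta)/K$ has $e=f=1$, whereas $K(a,\theta)/K(a)$ has $e=p$.

It was known that the rings of finite rank suffice \cite{Kel19}. For non-noetherian bases, and for the reduction to rank at most one under an excision hypothesis, see \cite{EHIK21}. These reductions do not remove the defect; ours, in turn, does not bound the rank. The familiar defectless valuations in geometry are the Abhyankar valuations of function fields \cite{Kuh10}, but these are not conservative (Remark~\ref{rema:abhyankar}).

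In the second half of the article we consider two more concrete families. As in \cite{GK15}, a valuation ring is \emph{discrete} if its value group is $\ZZ^n$ with the lexicographic order for some $n\geq0$. These rings are never conservative for $S\neq\varnothing$ \cite[Lem.\ 2.8]{GK15}, but for rh, cdh and eh the counterexample given there is an infinite family of morphisms. The $\tau$-closures in the next statement are defined in Section~\ref{sect:pure}. For cdh and eh they are henselisations and strict henselisations, so they are again discrete.

\begin{theo}\label{theo:second}
Let $S$ be a non-empty separated noetherian scheme.
\begin{enumerate}
\item For $\tau=$ cdh or eh, the $\tau$-local Hahn series rings over $S$ are conservative if and only if $S$ is a $\QQ$-scheme.
\item Let $S$ be quasi-excellent. Suppose that $\tau=$ cdh or eh and $S$ is a $\QQ$-scheme, or that $\tau=$ ldh and $l$ is invertible on $S$. Then the ultraproducts of $\tau$-closures of discrete valuation rings are conservative. In particular, $Y\to X$ in $\Sch/S$ is a $\tau$-covering if and only if $Y(W)\to X(W)$ is surjective for every such $\tau$-closure $W$.
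\item There is a morphism $Y\to X$ in $\Sch/S$ which is not an rh covering, although $Y(W)\to X(W)$ is surjective for every discrete valuation ring $W$.
\end{enumerate}
\end{theo}

The ``if'' part of (1) is a direct consequence of the Ax--Kochen--Ershov theorem. Part (2) combines Kuhlmann's version of that theorem with the uniformisation theorems of Hironaka--Temkin and Gabber. Parts (1) and (2) are proved in Section~\ref{sect:tame}, and part (3) in Section~\ref{sect:rh}.

Two questions about the cdh topology in positive residue characteristic remain unanswered. We do not know whether part (2) holds there, nor whether ``defectless'' in Theorem~\ref{theo:main} can be strengthened to ``spherically complete''.

\section{Pure extensions and conservative families}\label{sect:pure}

This section collects the formal facts which let us pass from one family of points to a smaller one. None of them is new.

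Following Popescu \cite{Pop79}, a ring homomorphism $V\to W$ is \emph{algebraically pure} if every finite system of polynomial equations over $V$ which has a solution in $W$ has one in $V$.

\begin{lemm}\label{lemm:criterion}
Let $\mathcal K$ be a class of $\tau$-local valuation rings over $S$.
\begin{enumerate}
\item $\mathcal K$ is conservative if and only if every family $\{U_i\to X\}$ in $\Sch/S$ for which $\amalg U_i(W)\to X(W)$ is surjective for all $W\in\mathcal K$ is a $\tau$-covering.
\item If every $\tau$-local $V$ over $S$ has an algebraically pure $S$-homomorphism to a member of $\mathcal K$, then $\mathcal K$ is conservative.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is \cite[IV.6.5]{SGA4}. For (2), take a family as in (1), a point $x\in X(V)$, and an algebraically pure $V\to W$ with $W\in\mathcal K$. Some $U_i\times_X\Spec(V)$ has a $W$-point. As $W$ is local, this point lies in an affine open. That open is of finite presentation over $V$, so it has a $V$-point. Thus $x$ lifts to $U_i$, and the family is a covering by \cite{GK15} and (1).
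\end{proof}

For a valued field $K$ we write $v$ for the (additive) valuation, $vK$ for the value group, $\OO_K$ for the valuation ring and $K^h$ for the henselisation. We call $K$ $\tau$-local if $\OO_K$ is. An extension is \emph{immediate} if it changes neither value group nor residue field.

A star denotes an ultrapower. Recall that $K$ is \emph{existentially closed} in a valued extension $L$, written $K\ec L$, if every existential sentence with parameters in $K$ which holds in $L$ holds in $K$. Equivalently, $L$ embeds over $K$ into some $K^*$. Then $\OO_K\to\OO_L$ is algebraically pure. The relation $\ec$ is transitive, and if $K\ec L_i$ for all members of a chain then $K\ec\bigcup L_i$. We use the same notation for fields and for ordered abelian groups.

By \L o\'s's theorem, ultraproducts of $\tau$-local rings are $\tau$-local. If $W$ is an ultraproduct of local rings $W_i$ over $S$ and $X\in\Sch/S$, then $X(W)$ is the ultraproduct of the $X(W_i)$, as one sees from finite affine covers of $S$ and $X$.

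\begin{defi}
For $\tau=$ rh, cdh, eh, h, a \emph{$\tau$-closure} of a valued field $M$ is respectively $M$, $M^h$, a strict henselisation, an algebraic closure. An ldh-closure is the fixed field of a Sylow $l$-subgroup of the absolute Galois group of $M^h$, replaced by its perfect closure if the characteristic is not $l$. We use the same word for the valuation rings.
\end{defi}

A $\tau$-closure is $\tau$-local. An ldh-closure is a union of extensions of $M^h$ of degree prime to $l$.

\begin{lemm}\label{lemm:closure}
Every $\tau$-local extension $E$ of $M$ contains a $\tau$-closure of $M$. If $M$ is defectless, so are its $\tau$-closures.
\end{lemm}

\begin{proof}
The first assertion is standard except for ldh. In that case the absolute Galois group of $E$ is pro-$l$, so its image in that of $M^h$ lies in a Sylow $l$-subgroup, whose fixed field lies in $E$. Moreover $E$ is perfect if its characteristic is not $l$.

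Being defectless passes to the henselisation and to its tame algebraic extensions \cite[\S2.2, \S2.3]{Kuh16}. This settles cdh and eh. It also settles ldh in residue characteristic $l$, since a Sylow $l$-subgroup then contains the wild inertia group. In any other residue characteristic, ldh-local fields are defectless by Ostrowski's lemma. The cases rh and h are trivial.
\end{proof}

\section{Nests of polydiscs}\label{sect:nests}

Here we show that a nest of polydiscs with empty intersection has a point, in some ultrapower, whose depth in the nest is not a value of the field generated by that point.

Let $K$ be a valued field of residue characteristic $p\geq0$ and put $\Gamma=vK\otimes\QQ$. Fix $w\in\Gamma^r$. For a vector $x$ over a valued extension of $K$ put $\|x\|=\min_i(v(x_i)+w_i)$.

\begin{defi}
A \emph{nest} in $K^r$ consists of a non-empty initial segment $\Sigma\subseteq\Gamma$ without greatest element, and points $c_\delta\in K^r$ for $\delta\in\Sigma$, such that $\|c_\delta-c_{\delta'}\|\geq\delta$ whenever $\delta\leq\delta'$. For a valued extension $F$ of $K$ put
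\[ B_\delta(F)=\{x\in F^r:\|x-c_\delta\|\geq\delta\}. \]
A \emph{limit} in $F$ is a point of all the $B_\delta(F)$.
\end{defi}

Suppose there is no limit in $K$. Then each $x\in K^r$ has a \emph{depth} $\rho(x)\in\Sigma$, the largest $\delta$ with $x\in B_\delta(K)$. It equals $\|x-c_{\delta'}\|$ for any $\delta'$ with $x\notin B_{\delta'}(K)$. The depth extends to ultrapowers as a map $\rho:(K^*)^r\to\Sigma^*\subseteq\Gamma^*$.

\begin{prop}\label{prop:nest}
Suppose that $K$ is henselian and that the nest has no limit in $K$. Then it has a limit $a$ in some ultrapower $K^*$ with $\rho(a)\notin vK(a)+\Gamma$.
\end{prop}

\begin{rema}
For $r=1$ this is close to Kaplansky's analysis of pseudo-convergent sequences \cite{Kap42}. The use of divided derivatives to find a linear initial form is familiar from the theory of maximal contact, cf.\ \cite{Gir75}.
\end{rema}

\begin{proof}
A maximal immediate extension $\tilde K$ of $K$ is spherically complete \cite{Kap42}, so the nest has a limit $c$ in $\tilde K$. For $0\neq Q\in K[X_1,\dots,X_r]$ write $Q=\sum_\alpha Q_\alpha(c)(X-c)^\alpha$, where the $Q_\alpha\in K[X]$ are the divided derivatives. Put
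\[ \nu_\alpha=v(Q_\alpha(c))-\alpha\cdot w,\qquad \nu_k=\min_{|\alpha|=k}\nu_\alpha . \]
Those of the functions $\delta\mapsto\nu_k+k\delta$ which are finite have distinct slopes, and $\Sigma$ has no greatest element. So there is a unique integer $m=m(Q)$ such that
\begin{equation}\label{equa:slope}
\nu_m+m\delta<\nu_k+k\delta\quad\text{for all $k\neq m$ and all sufficiently large $\delta\in\Sigma$.}
\end{equation}
We use induction on $r$, and distinguish two cases.

\medskip
\emph{Case 1: $m(Q)\notin p\ZZ$ for some $Q$.} We may assume $m(Q)=1$. Indeed, choose $\alpha$ with $|\alpha|=m$ and $\nu_\alpha=\nu_m$, and $i$ with $\alpha_i\notin p\ZZ$. Let $\mathbf e_i$ be the $i$th unit vector and $\beta=\alpha-\mathbf e_i$. The formula $(Q_\beta)_\gamma=\binom{\beta+\gamma}{\beta}Q_{\beta+\gamma}$ gives
\[ \nu_k(Q_\beta)\geq\nu_{m-1+k}(Q)+\beta\cdot w, \]
with equality for $k=1$. Hence $m(Q_\beta)=1$.

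Renumber the coordinates so that $\nu_1=\nu_{\mathbf e_r}$, and let \eqref{equa:slope} hold for all $\delta\geq\delta_0$ in $\Sigma$. Dropping the last coordinate gives a nest $B'_\delta$ in $K^{r-1}$. Let $F$ be a henselian field between $K$ and an ultrapower of $K$, and let $\delta_0\leq\delta\in\Sigma$. We claim:
\begin{equation}\label{equa:hensel}
\text{over each $x'\in B'_\delta(F)$ there is exactly one zero of $Q$ in $B_\delta(F)$.}
\end{equation}
Choose $x\in B_\delta(F)$ over $x'$ and write $Q(x+T\mathbf e_r)=\sum q_kT^k$. Expand $q_k=Q_{k\mathbf e_r}(x)$ around $c$, working in $\tilde K^*$. By \eqref{equa:slope}, the quantity $v(q_k)+k(\delta-w_r)$ is at least $\nu_1+\delta$ for $k=0$, equal to it for $k=1$, and larger for $k\geq2$. By the Newton polygon, exactly one root $T$, counted with multiplicity, has value at least $\delta-w_r$. It is separable over $F$, and Galois invariant because $F$ is henselian. This proves \eqref{equa:hensel}.

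If $x'\in K^{r-1}$ were a limit of the projected nest, the zeros given by \eqref{equa:hensel} for the various $\delta$ would coincide, and would be a limit in $K^r$. So the projected nest has no limit in $K$. In particular $r\geq2$.

Let $\rho'$ be the depth for the projected nest. By induction there is a limit $a'\in(K^*)^{r-1}$ with $\rho'(a')\notin vK(a')+\Gamma$. Apply \eqref{equa:hensel} over $K$ to the components of $a'$ and $\rho'(a')$. We get a zero $a\in(K^*)^r$ of $Q$ over $a'$ with $\rho(a)\geq\rho'(a')$, and hence with $\rho(a)=\rho'(a')$. Now apply \eqref{equa:hensel} with $\delta=\delta_0$ to $K^*$ and to the henselisation of $K(a')$ in $K^*$. This shows that $a$ is defined over that henselisation. So $vK(a)=vK(a')$, and $a$ is as required.

\medskip
\emph{Case 2: $m(Q)\in p\ZZ$ for all $Q$.} For no $i$ do the $i$th projections of the $B_\delta(K)$ have a common point $b$, since then $m(X_i-b)=1$. Thus for every $\delta\in\Sigma$ there is $\delta'\in\Sigma$ with
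\[ \delta\leq v(c_{\delta,i}-c_{\delta',i})+w_i<\delta'. \]
So $\Sigma_i=\Sigma\cap(vK+w_i)$ is cofinal in $\Sigma$.

\emph{Choice of radii.} Given $\delta_0\in\Sigma$, an integer $N\geq1$ and a finite set $T\subseteq\Gamma$, we claim that there are $\delta_i\in\Sigma_i$ for $1\leq i\leq r$, and $\eta>0$ in $\Gamma$, such that:
\begin{enumerate}
\item[(a)] $|\delta_i-\delta_1|\leq\eta$, and $[\delta_1-N\eta,\delta_1+N\eta]$ lies in $\{\delta\in\Sigma:\delta\geq\delta_0\}$;
\item[(b)] $\sum n_i\delta_i\notin T$ for every non-zero $n\in\ZZ^r$ with all $|n_i|\leq N$.
\end{enumerate}
Let $A$ be an integer larger than $(2N+1)^r|T|$, and $D=(N+1)A$. Choose $\sigma_0<\dots<\sigma_{2D}$ in $\Sigma_1$, with $\sigma_0\geq\delta_0$, such that each interval $[\sigma_j,\sigma_{j+1}]$ meets each $\Sigma_i$. Let $[\sigma_j,\sigma_{j+1}]$ be a shortest one, let $\epsilon\in vK$ be its length, and pick $s_i\in\Sigma_i$ in it. Put
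\[ \delta_i=\sigma_D+(s_i-\sigma_j)+k_i\epsilon,\qquad k_i\in\{0,\dots,A-1\}. \]
Then $\delta_i\in vK+w_i$ and $\sigma_D\leq\delta_i\leq\sigma_D+A\epsilon$. Since $\sigma_0\leq\sigma_D-D\epsilon$ and $\sigma_D+D\epsilon\leq\sigma_{2D}$, property (a) holds with $\eta=A\epsilon$. There are fewer than $A$ equations to avoid in (b), and each excludes at most $A^{r-1}$ tuples $(k_i)$. So (b) holds for some tuple.

Choose $\delta'\in\Sigma$ larger than all the $\delta_i$, and $\pi\in K^r$ with $v(\pi_i)=\delta_i-w_i$. The point $x=c_{\delta'}+\pi\in K^r$ satisfies $v(x_i-c_i)+w_i=\delta_i$ and $\rho(x)=\min_i\delta_i$.

\emph{Passage to the ultrapower.} Take an ultrafilter on the directed set of triples $(\delta_0,N,T)$ which contains all its final segments. The points $x$ define a limit $a\in(K^*)^r$. From now on $\delta_i$ denotes $v(a_i-c_i)+w_i\in\Gamma^*$, and $\boldsymbol\delta=(\delta_1,\dots,\delta_r)$. By (b), the $\delta_i$ are linearly independent modulo $\Gamma$. By (a), for $n\in\ZZ^r$ with $\sum n_i\neq0$, the element $(n\cdot\boldsymbol\delta)/\sum n_i$ lies in $\Sigma^*$ and above $\Sigma$. It therefore satisfies the inequalities \eqref{equa:slope} for every $Q$.

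The non-zero terms of $Q(a)=\sum Q_\alpha(c)(a-c)^\alpha$ have the values $\nu_\alpha+\alpha\cdot\boldsymbol\delta$. These are distinct, so $v(Q(a))$ is the least of them. Choose $\beta$ with $|\beta|=m=m(Q)$ and $\nu_\beta=\nu_m$. If $|\alpha|=k\neq m$ then
\[ (\nu_\alpha+\alpha\cdot\boldsymbol\delta)-(\nu_\beta+\beta\cdot\boldsymbol\delta)\ \geq\ \nu_k-\nu_m+(k-m)\,\frac{(\alpha-\beta)\cdot\boldsymbol\delta}{k-m}\ >\ 0 . \]
So the least value occurs for an $\alpha$ with $|\alpha|=m(Q)\in p\ZZ$. Consequently
\[ vK(a)+\Gamma\ \subseteq\ \Gamma+\{n\cdot\boldsymbol\delta: n\in\ZZ^r,\ \textstyle\sum n_i\in p\ZZ\}. \]
But $\rho(a)$ is one of the $\delta_i$, and by independence it is not in this group.
\end{proof}

For the rh topology we need a version for fields which are not henselian.

\begin{coro}\label{coro:nest}
Let $K$ be any valued field, and consider a nest in $K^r$ with no limit in $K^h$. Then there is a point $b$ over some ultrapower of $K$ with $\rho(b)\notin vK(b)+\Gamma$.
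\end{coro}

\begin{proof}
Put $H=K^h$. Proposition~\ref{prop:nest} gives $a\in(H^*)^r$ with $\delta=\rho(a)\notin vH(a)+\Gamma$. Let $I$ be the set of $i$ with $a_i\notin K^*$. For $i\in I$, the set
\[ \{v(a_i-y)+w_i:y\in K^*\}\subseteq\Gamma^* \]
has an element $\geq\delta$, coming from $c_\delta\in(K^*)^r$. It has no greatest element, because $H^*/K^*$ is immediate. So it has infinitely many elements $>\delta$.

A product of infinite subsets of $\Gamma^*$ is not covered by finitely many hyperplanes $\sum n_i\epsilon_i=\gamma$. Hence an ultrapower $K^{**}$ of $K^*$ contains elements $b_i$, for $i\in I$, such that the values $v(a_i-b_i)+w_i$ exceed $\delta$ and are linearly independent modulo $\Gamma^*$. Put $b_i=a_i$ for $i\notin I$. Then $\|b-a\|>\delta$, so $\rho(b)=\delta$. Moreover
\[ vK(b)\subseteq vH(a,b)=vH(a)\oplus\bigoplus_{i\in I}\ZZ\,v(a_i-b_i). \]
By independence, $\delta\in vK(b)+\Gamma$ would imply $\delta\in vH(a)+\Gamma$. Finally, $K^{**}$ is itself an ultrapower of $K$.
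\end{proof}

\section{Elimination of the defect}\label{sect:defect}

We now apply Corollary~\ref{coro:nest} to the nests which arise from finite extensions, and deduce Theorem~\ref{theo:main}.

Let $L$ be a finite commutative $K$-algebra, and let $x\in L$ have characteristic polynomial $T^n+s_1T^{n-1}+\dots+s_n$. Put
\[ u(x)=\min_k v(s_k)/k\ \in\ \Gamma\cup\{\infty\}. \]
This is the least value of a root. So $u(x+y)\geq\min(u(x),u(y))$, we have $u(\lambda x)=v(\lambda)+u(x)$ for $\lambda\in K$, and $u(x)=\infty$ only for nilpotent $x$. The function $u$ is compatible with valued extensions of $K$. On $L\otimes_KK^*=L^*$ it is the ultrapower of the function on $L$.

Elements $z_1,\dots,z_r$ with $u(z_i)<\infty$ are \emph{orthogonal} if
\[ u\bigl(\textstyle\sum\lambda_iz_i\bigr)=\min_i\,(v(\lambda_i)+u(z_i))\quad\text{for all }\lambda\in K^r. \]

\begin{lemm}\label{lemm:orthogonal}
Let $L/K$ be a finite field extension.
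\begin{enumerate}
\item If $K'/K$ is immediate or $K\ec K'$, then orthogonal elements of $L$ stay orthogonal in $L\otimes_KK'$. If $K\ec K'$, then $L\otimes_KK'$ is a field.
\item If $L$ has an orthogonal basis, then $[L:K]=\sum e_jf_j$.
\item Let $U\subseteq L$ be a $K$-subspace, $\theta\in L$ and $\gamma\in\Gamma$. If $u(\theta-y)\geq\gamma$ for some $y\in U\otimes_KK^h$, then the same holds for some $y\in U$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) In the immediate case, write each non-zero coefficient as an element of $K$ plus an element of larger value. In the other case embed $K'$ in $K^*$ and use \L o\'s's theorem. The finite $K'$-algebra $L\otimes_KK'$ is then a subring of the field $L^*$, so it is a field.

(2) We have $L\otimes_KK^h=\prod L_j$, where the $L_j$ are the henselisations of $L$ at the extensions $v_j$ of $v$, and $u=\min v_j$. The associated graded ring for $u$ is $\prod\gr(L_j)$, which is free of rank $\sum e_jf_j$ over $\gr(K^h)$. By (1), the leading terms of an orthogonal basis are linearly independent in it. So $[L:K]\leq\sum e_jf_j$. The opposite inequality always holds.

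(3) Consider the subring
\[ R=\bigoplus_{k\geq0}\{s\in K:v(s)\geq k\gamma\}\,T^k\ \subseteq\ L[T]. \]
For $x\in L$, the element $xT$ is integral over $R$ if and only if $x$ lies in $L_\gamma=\{x:u(x)\geq\gamma\}$. The corresponding ring for $K^h$ is $R\otimes_{\OO_K}\OO_{K^h}$, and integral closure commutes with ind-\'etale base change \cite[Tag 03GE]{Sta}. Hence
\[ \{x\in L\otimes_KK^h:u(x)\geq\gamma\}=L_\gamma\otimes_{\OO_K}\OO_{K^h}. \]
So $\theta\in(U+L_\gamma)\otimes_{\OO_K}\OO_{K^h}$, and $\theta\in U+L_\gamma$ by faithful flatness.
\end{proof}

\begin{prop}\label{prop:oneExtension}
For every finite extension $L/K$ there is a finitely generated valued extension $K'$ with $K\ec K'$ such that $L\otimes_KK'$ has an orthogonal basis.
\end{prop}

\begin{proof}
Let $z_1,\dots,z_r$ be an orthogonal family in $L$ of maximal size, with span $U$, and suppose that there is $\theta\in L\setminus U$. By Lemma~\ref{lemm:orthogonal}(1) and induction on $[L:K]-r$, it suffices to find $K'$ over which there are $r+1$ orthogonal elements.

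Put $\rho(x)=u(\theta-\sum x_iz_i)$ for $x\in K^r$. This function has no maximum, since at a maximum $\theta-\sum x_iz_i$ would extend the orthogonal family. Let $\Sigma\subseteq\Gamma$ be the initial segment generated by its values. Put $w_i=u(z_i)$, and for $\delta\in\Sigma$ choose $c_\delta$ with $\rho(c_\delta)\geq\delta$. By orthogonality this is a nest, and
\[ B_\delta(F)=\{x\in F^r:u(\theta-\textstyle\sum x_iz_i)\geq\delta\}\quad\text{for }F=K,\,K^h. \]
For $x\in(K^h)^r$, the element $\theta-\sum x_iz_i$ of the reduced ring $L\otimes_KK^h$ is non-zero, so its value is finite. By Lemma~\ref{lemm:orthogonal}(3) this value lies in $\Sigma$. Thus the nest has no limit in $K^h$, and its depth function is $\rho$.

Take $b$ as in Corollary~\ref{coro:nest} and put $K'=K(b)$. The non-zero elements of $U\otimes_KK'$ have values in $vK'+\Gamma$. The value $\rho(b)$ of $z_{r+1}=\theta-\sum b_iz_i$ is not in this group. So $z_1,\dots,z_{r+1}$ are orthogonal over $K'$.
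\end{proof}

\begin{theo}\label{theo:defect}
Every valued field $K$ is existentially closed in a defectless valued field $M$. If $K$ is $\tau$-local, then $M$ can be chosen $\tau$-local.
\end{theo}

\begin{proof}
Well-order the finite extensions $L_\alpha$ of $K$ in an algebraic closure. Starting from $K_0=K$, obtain $K_{\alpha+1}$ by applying Proposition~\ref{prop:oneExtension} to the extension $L_\alpha\otimes_KK_\alpha$ of $K_\alpha$, and take unions at limit ordinals. By transfinite induction, each field of this chain is existentially closed in the later ones and in the union $K^{(1)}$. By Lemma~\ref{lemm:orthogonal}(1), every finite extension of $K$ acquires an orthogonal basis over $K^{(1)}$.

Repeat this to get $K\ec K^{(1)}\ec K^{(2)}\ec\cdots$, and let $M$ be the union. A finite extension of $M$ has the form $L\otimes_{K^{(n)}}M$ with $L$ a finite extension of some $K^{(n)}$. It has an orthogonal basis because $K^{(n+1)}\ec M$. So $M$ is defectless by Lemma~\ref{lemm:orthogonal}(2).

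If $K$ is $\tau$-local, embed $M$ over $K$ in some $K^*$, and replace it by a $\tau$-closure inside $K^*$ (Lemma~\ref{lemm:closure}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $V$ be $\tau$-local and apply Theorem~\ref{theo:defect} to $\Frac(V)$. Then $V\to\OO_M$ is algebraically pure, and $\OO_M$ is defectless and $\tau$-local. We conclude by Lemma~\ref{lemm:criterion}(2).
\end{proof}

Theorem~\ref{theo:defect} also has consequences which do not involve sheaves.

\begin{coro}\
\begin{enumerate}
\item An $\forall\exists$-sentence which holds in all defectless valued fields holds in all valued fields.
\item Let $F$ be a functor from rings to sets which commutes with filtered colimits. If $F(V)\to F(\Frac(V))$ is injective for all defectless valuation rings $V$, then it is injective for all valuation rings.
\end{enumerate}
Both statements remain true with ``henselian'' added throughout.
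\end{coro}

\begin{proof}
Part (1) is immediate. For (2), an algebraically pure $V$-algebra $W$ is a filtered colimit of finitely presented $V$-algebras, each of which retracts onto $V$. So $F(V)\to F(W)$ is injective. Take $W=\OO_M$, and note that $F(V)\to F(M)$ factors through $F(\Frac(V))$.
\end{proof}

\section{Power series and discrete valuations}\label{sect:tame}

This section contains the proofs of parts (1) and (2) of Theorem~\ref{theo:second}. A henselian field is \emph{tame} if each finite extension has degree $ef$, separable residue extension, and $e$ invertible in the residue field. Henselian fields of residue characteristic $0$ are tame, and so are ldh-local fields of residue characteristic different from $l$.

\begin{theo}[{Kuhlmann \cite[Thm.\ 1.4]{Kuh16}}]\label{theo:ake}
Let $K$ be tame and $L$ a valued extension. If $vK\ec vL$, and the residue field of $K$ is existentially closed in that of $L$, then $K\ec L$.
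\end{theo}

A \emph{Hahn series ring} is the valuation ring of a field $\kappa((G))$ of series with well-ordered support in an ordered abelian group $G$.

\begin{proof}[Proof of Theorem~\ref{theo:second}(1)]
Let $K$ be $\tau$-local of residue characteristic $0$. An $\aleph_1$-saturated elementary extension of $K$ has a coefficient field and a section of the valuation, so its maximal immediate extension is a Hahn field \cite[Ch.\ 3]{ADH17}. This Hahn field is $\tau$-local, and $K$ is existentially closed in it by Theorem~\ref{theo:ake}. With Lemma~\ref{lemm:criterion}(2) this settles $\QQ$-schemes.

If $S$ is not a $\QQ$-scheme, it has a closed point whose residue field $k$ has characteristic $p>0$. Let $\Omega$ be the field of series $\sum_{\gamma\in\QQ}c_\gamma t^\gamma$ over $\bar k$ with finitely many terms below any given exponent. It is complete, so $\OO_\Omega$ is strictly henselian. Put
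\[ y=\sum_{j\geq1}t^{j+p^{-j}},\qquad E=k(t,y)\subseteq\Omega . \]
The closure of $E$ contains $t^{1/p^m}$ for all $m$. Indeed, suppose it contains $t^{1/p^{m-1}}$, and let $n\geq m$. Subtract from $y^{p^{n-m}}$ its first $n-1$ terms, which lie in the closure, and divide by $t^{np^{n-m}}$. The result is $t^{1/p^m}$ up to an error of value at least $p^{n-m}$. In particular $vE\supseteq\ZZ[1/p]$, so $t$ and $y$ are algebraically independent. The residue field of $E$ is $k$.

Let $\mathcal U$ be the family of all $U\to\AA^2_k$ in $\Sch/S$ to which the point $(t,y)\in\AA^2_k(\OO_\Omega)$ does not lift. It is not a $\tau$-covering. Let $W$ be a Hahn series ring, and suppose that some $x\in\AA^2_k(W)$ lifts to no member of $\mathcal U$. By Lemma~\ref{lemm:criterion}(1) it is enough to derive a contradiction.

If $f,g\in k[t,y]$ and $v(f)<v(g)$, then $\Spec k[t,y,z]/(f-gz)$ belongs to $\mathcal U$. So $v(f(x))<v(g(x))$. Taking $g=0$ shows that $f\mapsto f(x)$ is injective. If $v(f)=v(g)<\infty$, then $v(f-\lambda g)>v(g)$ for some $\lambda\in k^\times$, so $v(f(x))=v(g(x))$. Thus $x$ identifies $E$ with a valued subfield of $\Frac(W)$.

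Let $P$ be the part of the Hahn series $1/t$ with negative exponents. For every $m$, the element $1/t$ is congruent modulo $\OO_E$ to a $p^m$th power, so $P$ is a $p^m$th power. As in Abhyankar's classical example, $\xi=\sum_{m\geq1}P^{1/p^m}$ is a Hahn series. It satisfies $\xi^p-\xi=P$. Taking $s=t\xi$ and $z=P-1/t$, we see that $x$ lifts to
\[ Y=\Spec k[t,y,s,z]/(s^p-t^{p-1}s-t^{p-1}-t^pz). \]
On the other hand, $Y$ belongs to $\mathcal U$. Otherwise some $\xi\in\Omega$ would have $\xi^p-\xi-1/t\in\OO_\Omega$. Its part $\xi_-$ with negative exponents would be a finite sum with $\xi_-^p-\xi_-=1/t$, but the left side is zero or has at least two terms. This is the desired contradiction.
\end{proof}

\begin{rema}\label{rema:abhyankar}
For $S=\Spec(k)$ of characteristic $p$ and $\tau=$ rh, cdh or eh, the proof shows that every conservative family has a member whose fraction field contains $E$ as a valued subfield. Now $E$ has transcendence degree $2$, rational rank $1$ and residue field $k$, whereas equality in Abhyankar's inequality passes to subfields. So the $\tau$-closures of Abhyankar valuations of function fields over $k$ are not conservative.
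\end{rema}

For part (2) we need a lemma on ordered groups. Put $\Lambda=\ZZ$ for cdh and eh, and $\Lambda=\ZZ_{(l)}$ for ldh. The value group of a $\tau$-local field is a $\Lambda$-module. A \emph{system} over an ordered group $H$ is a finite set of linear equations and strict linear inequalities, with integer coefficients and constant terms in $H$. An order on $\Lambda^r$ is \emph{lexicographic} if it is so for some basis of $\ZZ^r$.

\begin{lemm}\label{lemm:orders}
Let $H=\Lambda^r$ carry a total group order. Given finitely many systems which have no solution in $H$, there is a lexicographic order on $H$ for which they still have no solution.
\end{lemm}

\begin{proof}
It suffices to find lexicographic orders $\leq_k$ such that $H$ is an existentially closed ordered subgroup of a non-principal ultraproduct $H'$ of the $(H,\leq_k)$.

First let $H$ be archimedean, ordered by an injective linear form to $\RR$. For $r\leq1$ the order is already lexicographic. For $r\geq2$ the group $H$ is dense in $\RR$. Approximate the form by rational forms, and refine these to lexicographic orders $\leq_k$. The sign of each element is eventually correct, so $H$ is an ordered subgroup of $H'$.

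The next step is the usual argument for dense archimedean groups, cf.\ \cite{Wei90}. Take a system which is solvable in $H'$. Its equations have a solution $x_0$ in $H$, since as a group $H'$ is an ultrapower of $H$. Their solutions in either group are the $x_0+Ay$, for a fixed integer matrix $A$. By Fourier--Motzkin elimination, the strict inequalities on $y$ are solvable in $H\otimes\QQ\subseteq\RR$. By density they are solvable in $H$.

In general, the convex subgroups of $\ZZ^r$ are direct summands, so $H$ is a lexicographic product of archimedean groups $H_j$. Take for $\leq_k$ the lexicographic product of the orders just constructed. For one suitable ultrafilter, each $H_j'$ embeds over $H_j$ in $H_j^*$. Then $H'$ embeds over $H$ in $H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:second}(2)]
Let $V$ be $\tau$-local over $S$, with residue field $\kappa$ and value group $G$. Let $R\subseteq V$ be the image of the ring of an affine open of $S$ through which $\Spec(V)$ factors. We construct an algebraically pure $R$-homomorphism from $V$ to an ultraproduct of the required kind. This gives the first assertion by Lemma~\ref{lemm:criterion}. The second follows, because surjectivity of $Y(W)\to X(W)$ passes to ultraproducts.

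\emph{Uniformisation.} Let $\Phi\subseteq V\setminus\{0\}$ be finite. We claim that there is a regular local $R$-subalgebra $A\subseteq V$ dominated by $V$, with regular parameters $t_1,\dots,t_n$, and an $r\leq n$, such that each element of $\Phi$ is a unit of $A$ times a monomial in $t_1,\dots,t_r$, and $v(t_1),\dots,v(t_r)$ are linearly independent.

Let $X=\Spec R[\Phi]$ and let $Z$ be the zero locus of the product of the elements of $\Phi$. In characteristic zero there is a proper birational $X'\to X$ with $X'$ regular, on which the preimage of $Z$ is the support of a strict normal crossings divisor \cite[Thm.\ 1.1]{Tem08}. If $l$ is invertible, there is a finite family of regular schemes $X'\to X$ with the same property which is a covering for the topology of $l'$-alterations \cite[Exp.\ IX, Thm.\ 1.1]{ILO14}.

In both cases the dominant morphism $\Spec(V)\to X$ lifts to a dominant morphism to some $X'$. Indeed, $V$ lifts along Nisnevich coverings and proper birational morphisms. In the ldh case it also lifts along alterations of degree prime to $l$, because a finite $\Frac(V)$-scheme of such a degree has a rational point. The local ring of $X'$ at the centre of $V$ has all the claimed properties, except possibly independence.

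Suppose that two distinct monomials in $t_1,\dots,t_r$ have the same value. Blow up an ideal $(t_i,t_j)$ with $i,j\leq r$ and $v(t_i)\leq v(t_j)$, and localise at the centre of $V$. If $v(t_i)<v(t_j)$, this replaces the parameter $t_j$ by $t_j/t_i$. Otherwise $t_j/t_i$ becomes a unit and $r$ drops by one. Finitely many such blow-ups make one of the two monomials divide the other \cite{Gow05}. As their values are equal, $r$ must have dropped on the way. The claim follows by induction on $r$.

\emph{Changing the order.} Let $G_A\cong\Lambda^r$ be the $\Lambda$-span of $v(t_1),\dots,v(t_r)$ in $G$. Let $\leq'$ be a lexicographic order on $G_A$ for which these elements are positive. By \cite[$0_{\mathrm{III}}$.10.3.1]{EGAIII}, the ring $A/(t_{r+1},\dots,t_n)$ has a flat local extension which is regular, with parameters $t_1,\dots,t_r$ and residue field $\kappa$. The monomial valuation defined by $\leq'$ on this extension is discrete, with residue field $\kappa$.

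A $\tau$-closure $W$ of its valuation ring has value group $(G_A,\leq')$. It still has residue field $\kappa$, because $\kappa$ is separably closed for eh, and has no non-trivial extension of degree prime to $l$ for ldh. We obtain a local homomorphism $\phi:A\to W$, compatible with the maps to $\kappa$, such that $\phi(x)$ has value $v(x)\in G_A$ for every $x\in\Phi$.

\emph{The ultraproduct.} Consider the directed set of pairs $\iota=(\Phi,\mathcal S)$, where $\mathcal S$ is a finite set of systems which have no solution in $G$ and whose constants lie in the group generated by $v(\Phi)$. For each $\iota$ choose $A$ as above. By Lemma~\ref{lemm:orders}, choose $\leq'$ so that the systems of $\mathcal S$, and the systems $v(t_i)<0$ without unknowns, have no solution in $(G_A,\leq')$. This gives $\phi_\iota:A_\iota\to W_\iota$.

Let $W_\infty$ be the ultraproduct of the $W_\iota$ for an ultrafilter containing all final segments. The $\phi_\iota$ define an injective local homomorphism $V\to W_\infty$. On residue fields it is the diagonal $\kappa\to\kappa^*$. By the choice of the orders, $G$ is existentially closed in the value group of $W_\infty$. By Theorem~\ref{theo:ake}, $V\to W_\infty$ is algebraically pure.
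\end{proof}

\section{Discrete valuations and the rh topology}\label{sect:rh}

We finish with part (3) of Theorem~\ref{theo:second}. As in \cite[Lem.\ 2.8]{GK15}, the obstruction is an irrational valuation. To isolate it with a single morphism we use the multiples of a point on an elliptic curve of rank one, a device which goes back to Denef \cite{Den78}.

Let $E_q$ be the curve $y^2+xy=x^3+q$. It has $c_4=1$ and discriminant $-q(1+432q)$. For $s\in\RR/\ZZ$, write $\langle s\rangle\in[0,\frac12]$ for the distance from $s$ to $0$.

\begin{lemm}\label{lemm:tate}
Let $F$ be a field with a real valuation, and let $0<v(q)<\infty$. There is a homomorphism $\theta:E_q(F)\to\RR/\ZZ$ such that, for $0<s<\frac12$, we have $\langle\theta(P)\rangle=s$ if and only if $P=(x,y)$ with $v(x)=s\,v(q)$.
\end{lemm}

\begin{proof}
We may assume that $F$ is complete and algebraically closed. Then $E_q$ is isomorphic to a Tate curve $y'^2+x'y'=x'^3+a_4x'+a_6$ with group of points $F^\times/q'^{\ZZ}$, where $v(q')=v(q)$ and $a_4,a_6\in q\OO_F$ \cite{Tat95}. Put $\theta(\zeta)=v(\zeta)/v(q)$. Tate's series for $x'$ shows that, at an affine point, $v(x')\leq0$ if $\theta=0$, that $v(x')\geq v(q)/2$ if $\theta=\frac12$, and that $v(x')=\langle\theta\rangle v(q)$ otherwise.

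Both equations are integral with $c_4$ a unit, so the isomorphism is defined over $\OO_F$, and $x=\mu^2x'+r$ with $\mu$ a unit. Modulo $q$ both equations become $y^2+xy=x^3$, whose Jacobian ideal is $(x,y)$. Hence $r\in q\OO_F$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:second}(3)]
Let $k$ be the residue field of a closed point of $S$, and $L=k(x_1,y_1,x_2,y_2)$. Put $q_i=y_i^2+x_iy_i-x_i^3$, so that $P_i=(x_i,y_i)$ is a point of $E_{q_i}$. Put $\epsilon_1=q_1/x_2^6$ and $\epsilon_2=q_2/x_1^6$, and define
\begin{align*}
A&=k[x_i,y_i,\epsilon_i^{\pm1}]\subseteq L,\\
B&=A[\xi_i,\eta_i,\alpha_i,\beta_i]/(\eta_i^2+\xi_i\eta_i-\xi_i^3-q_i,\ \ \xi_i^6-\alpha_iq_i,\ \ q_i-\beta_i\xi_i^4),
\end{align*}
where $i=1,2$. Let $\sigma$ be the involution exchanging the indices, and put $a=x_1+x_2$, $b=x_1x_2$. Set $X=\Spec(A^\sigma)$ and $Y=Y_0\amalg Y_1\amalg Y_2$, where $Y_0=\Spec(B^\sigma)$ and
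\[ Y_1=\Spec A^\sigma[z]/(a^{41}-zb^{17}),\qquad Y_2=\Spec A^\sigma[z]/(b^{41}-za^{99}). \]
These schemes are of finite type over $k$. After inverting $a^2-4b=(x_1-x_2)^2$, the rings $A$ and $B$ are free over their invariants with basis $1,x_1$.

\emph{The group $E_{q_1}(L)$ is generated by $P_1$.} Put $F_0=k(q_1)$. The affine part of $E_{q_1}$ over $F_0$ is the spectrum of a localisation of $k[x_1,y_1]$. So its Picard group, which is $E_{q_1}(F_0)$, vanishes. The field $L$ is purely transcendental over the function field of this curve, so $E_{q_1}(L)=\operatorname{End}_{F_0}(E_{q_1})$. This ring is $\ZZ$, since the $j$-invariant is transcendental over $k$, and the identity corresponds to $P_1$.

\emph{$Y\to X$ is not an rh covering.} The field $L$ is finite over the rational function field $k(x_1,x_2,\epsilon_1,\epsilon_2)$. So it has a real valuation, trivial on $k(\epsilon_1,\epsilon_2)$, with $v(x_1)=\sqrt2$ and $v(x_2)=1$. Then $A\subseteq\OO_L$, and we get a point of $X$ with values in $V=\OO_L\cap L^\sigma$. It lifts neither to $Y_1$ nor to $Y_2$, because $v(a)=1$ and $\frac{41}{17}<v(b)=1+\sqrt2<\frac{99}{41}$.

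A lift to $Y_0$ would give a $\sigma$-equivariant $A$-homomorphism $B\to L$. Its image lies in $\OO_L$, since $B$ is integral over $B^\sigma$. The image of $(\xi_1,\eta_1)$ is $nP_1$ for some $n$, so that of $(\xi_2,\eta_2)$ is $nP_2$. By the equations of $B$ and Lemma~\ref{lemm:tate}, both $\langle\theta(nP_i)\rangle$ lie in $[\frac16,\frac14]$. But $\theta(P_1)=\pm\sqrt2/6$ and $\theta(P_2)=\pm\sqrt2/12$, so $\theta(nP_1)=\pm2\theta(nP_2)$. This gives $\langle\theta(nP_1)\rangle\geq\frac13$, a contradiction.

\emph{Discrete valuation rings lift.} Let $W$ be discrete with fraction field $F$, and take a point of $X(W)$ which lifts neither to $Y_1$ nor to $Y_2$. Then $a,b\neq0$ in $W$, and
\[ 41\,v(a)<17\,v(b),\qquad 41\,v(b)<99\,v(a). \]
As $41^2<17\cdot99$, we get $v(a)>0$ and $v(b)>2v(a)$. So $C=A\otimes_{A^\sigma}F$ is an \'etale quadratic $F$-algebra. It has an $F$-homomorphism $j$ to $F^h$ under which $v(x_2)=v(a)$ and $v(x_1)=v(b)-v(a)$. An element of $C$ is integral over $W$ if and only if its images under $j$ and $j\sigma$ have value $\geq0$.

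Work in $F^h$ by means of $j$. Let $H$ be the smallest convex subgroup of $vF$ containing $v(a)$, and $H'$ the largest one not containing it. Since $W$ is discrete, $H/H'\cong\ZZ$. The curves $E_{q_i}$ have good reduction for the valuation with group $vF/H$, whose residue field carries a valuation with group $H/H'$. Reduction followed by Lemma~\ref{lemm:tate} gives homomorphisms $\theta:E_{q_i}(F^h)\to\RR/\ZZ$.

Let $c/d$, in lowest terms, be the ratio of the images of $v(x_1)$ and $v(x_2)$ in $H/H'$. Then $\frac{24}{17}\leq\frac cd\leq\frac{58}{41}$. So $c/d$ lies strictly between the Farey neighbours $\frac75$ and $\frac{17}{12}$, whence $c>d\geq17$. We have
\[ (\theta(P_1),\theta(P_2))=\Bigl(\pm\frac{c}{6d},\pm\frac{d}{6c}\Bigr)\in(\RR/\ZZ)^2 . \]
The multiples of this element by $6c$ and $6d$ generate $\frac1d\ZZ/\ZZ\times\frac1c\ZZ/\ZZ$, which meets the open square $(\frac16,\frac14)^2$. Hence there is an $n$ such that both points $nP_i=(\xi_i,\eta_i)$ are affine and satisfy $v(q_i)<6v(\xi_i)$ and $4v(\xi_i)<v(q_i)$.

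The point $nP_1\in E_{q_1}(C)$ and its conjugate $nP_2$ now define a $\sigma$-equivariant $A$-homomorphism $B\to C$ whose image is integral over $W$. On invariants it gives $B^\sigma\to W$, which is a lift to $Y_0$.
\end{proof}

\end{document}
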